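\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\unf}{\mathcal{T}_{\varepsilon}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\pot}{\mathsf{pot}}
\newcommand{\eff}{\mathsf{hom}}
\newcommand{\pinv}{P_{\mathsf{inv}}}
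\newcommand{\weakto}{\rightharpoonup}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dom}{dom}

\title{Stochastic homogenization of Allen--Cahn type gradient flows by asymptotic monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic unfolding was used by Heida, Neukamm and Varga to homogenize gradient flows of Allen--Cahn type with stationary random coefficients. The energy of such a flow is not convex, and its sublevels are not compact. We give a short proof of their theorem under the original hypotheses. It rests on a time-independent inequality: the subdifferentials of the convexified oscillating energies are asymptotically monotone relative to the subdifferential of their limit. With this inequality, the Gronwall estimate that proves uniqueness also proves convergence, uniformly in time. The structure of two-scale limits of gradients is read off from a single identity for spatial averages. From the theory of gradient flows we use only well-posedness and the energy identity.
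\medskip

\noindent\textbf{Keywords:} stochastic homogenization, unfolding, gradient flows, Allen--Cahn equation, monotonicity
\end{abstract}

\tableofcontents

\section{Introduction}

A material with a fine microstructure can often be described, on large scales, by an equation whose coefficients no longer oscillate. Homogenization theory makes this precise. For random media it goes back to Kozlov \cite{Kozlov} and to Papanicolaou and Varadhan \cite{PV}, see also \cite{JKO}. In the periodic case, limits are conveniently computed by two-scale convergence \cite{Nguetseng,Allaire} or by unfolding \cite{CDG}. The random counterparts of these tools are two-scale convergence in the mean \cite{BMW} and stochastic unfolding, which was developed for lattice models in \cite{NV} and for continuum models by Heida, Neukamm and Varga in \cite{HNV}.
\medskip

The main new homogenization result of \cite{HNV} is its Theorem~3.7. It concerns the gradient flow in $L^2(\Omega\times Q)$ which formally reads
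\begin{equation*}
r(\tau_{\frac x\eps}\omega)\,\partial_t u_\eps-2\nabla\cdot\big(A(\tau_{\frac x\eps}\omega)\nabla u_\eps\big)+\partial_y f(\tau_{\frac x\eps}\omega,u_\eps)=0,
\end{equation*}
with natural boundary conditions on a bounded open set $Q\subset\R^d$. The potential $f(\omega,\cdot)$ is only $\lambda$-convex and need not be differentiable. For well-prepared data, the theorem asserts strong convergence of the solutions and of their time derivatives, together with convergence of the energies. The obstacle is that the energy gives no compactness in $\omega$, while its nonconvex part calls for strong convergence.

In \cite{HNV} this is overcome by an exponential change of variables, which produces a time-dependent convex energy. The limit equation is then identified in a dual formulation. This uses the duality theory of convex integral functionals, a measurable selection of correctors, and a time-dependent recovery sequence obtained by diagonalization. Strong convergence is deduced afterwards. The later paper \cite{HNV2} follows the same scheme for more general convex gradient terms, which we do not consider here. The unfolded problem can also be approached through general stability theories for gradient flows, which work with resolvents, Moreau--Yosida regularizations, conjugates or slopes. We refer to Attouch \cite{Attouch} for the convex case, to \cite{Mielke} for a survey, and to Giga, {\L}asica and Rybka \cite{GLR} and Muratori and Savar\'e \cite{MS} for recent extensions. None of these theories is used below.
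\medskip

Our proof imitates the proof of uniqueness. The unfolded solution $v_\eps$ and the homogenized solution $u$ satisfy $\dot v_\eps=Lv_\eps-\xi_\eps$ and $\dot u=Lu-\xi$ in one Hilbert space, where $L\ge0$ and $\xi_\eps$, $\xi$ are subgradients of convex functionals. Hence
\begin{equation*}
\frac12\frac{d}{dt}\|v_\eps-u\|^2=L\|v_\eps-u\|^2-(\xi_\eps-\xi,v_\eps-u).
\end{equation*}
If the two functionals were equal, the pairing on the right would be nonnegative. They are not equal, but at almost every fixed time we have
\begin{equation}\label{eq:intro}
\liminf_{\eps\to0}\Big[(\xi_\eps-\xi,v_\eps-u)+\eps\|\xi_\eps\|^2\Big]\ge0.
\end{equation}
The reason is that the oscillating test functions $u+\eps g$ lie within distance $O(\eps)$ of $u$. The extra term in \eqref{eq:intro} has time integral $O(\eps)$ by the energy identity, so Gronwall's lemma gives $v_\eps\to u$. Test functions and subsequences appear only in the proof of \eqref{eq:intro}, where time is frozen. They may therefore depend on time in an arbitrary way, and nothing has to be selected measurably or diagonalized. Nor is there a limit equation to identify, since we compare with $u$ from the start.
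\medskip

Several ingredients are borrowed. The unfolding operator is that of \cite{HNV}. Lemma~\ref{L:limits} is known from \cite{BMW,HNV} and, in an abstract form, from \cite{NVW}; we prove it directly, without the adjoint operators used there. The test functions and the mollification in Lemma~\ref{L:test} are classical \cite{Allaire,BMW}, and Lemma~\ref{L:energies} is a form of the usual pair of $\Gamma$-convergence inequalities. Replacing compactness by a Gronwall estimate for the unfolded error is an idea of Mielke, Reichelt and Thomas \cite{MRT}, who used it for periodic reaction-diffusion systems. The final passage to energies and velocities is the standard one, as in \cite{SS,HNV}. What we add is the inequality \eqref{eq:intro} and its use pointwise in time.
\medskip

\noindent\textbf{Structure of the paper.} Section~\ref{S:unf} fixes the probabilistic setting and contains two lemmas on unfolded gradients. In Section~\ref{S:flow} we state the homogenization theorem and derive it from \eqref{eq:intro}. Each section ends with its proofs, and no result of \cite{HNV,HNV2} is assumed.

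\section{Stochastic unfolding and gradients}\label{S:unf}

\subsection{Random media and function spaces}

We work in the framework of \cite{PV}. Ergodicity is not required.

\begin{assumption}\label{A:tau}
$(\Omega,\mathcal F,P)$ is a probability space and $\mathcal F$ is countably generated. The maps $\tau_x:\Omega\to\Omega$, $x\in\R^d$, are measure preserving bijections with $\tau_0=\mathrm{id}$ and $\tau_{x+y}=\tau_x\circ\tau_y$, and $\tau_x\omega$ is jointly measurable in $(\omega,x)$.
\end{assumption}

The expectation is denoted by $\ex{\cdot}$. The operators $U_y\varphi:=\varphi\circ\tau_y$ form a strongly continuous unitary group on $L^2(\Omega)$, see \cite[Section~7.1]{JKO}. If $D_i$ is the generator of $h\mapsto U_{he_i}$, then $D=(D_1,\dots,D_d)$ is a closed operator. Its domain, with the graph norm, is called $H^1(\Omega)$. Its kernel is the space $L^2_\inv(\Omega)$ of functions fixed by all $U_y$, and the closure of its range in $L^2(\Omega)^d$ is called $L^2_\pot(\Omega)$. The orthogonal projection $\pinv$ onto $L^2_\inv(\Omega)$ is the conditional expectation given the invariant sets. Since $\pinv U_y=\pinv$, it annihilates $L^2_\pot(\Omega)$.

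Let $Q\subset\R^d$ be open and bounded. With $\otimes$ denoting the closed span of products, we set
\begin{align*}
\sB&:=L^2(\Omega\times Q)=L^2(Q;L^2(\Omega)), & \sB_0&:=L^2_\inv(\Omega)\otimes L^2(Q),\\
\sH&:=L^2(\Omega)\otimes H^1(Q)=H^1(Q;L^2(\Omega)), & \sP&:=L^2_\pot(\Omega)\otimes L^2(Q).
\end{align*}
For a closed subspace $X\subset L^2(\Omega)^m$, a function $w\in\sB^m$ lies in $X\otimes L^2(Q)$ exactly when $\int_Q\eta w\,dx\in X$ for all $\eta\in C_c^\infty(Q)$, as one sees by projecting onto $X^\perp$. Acting in the variable $\omega$, the projection $\pinv$ commutes with $\nabla$ and is a contraction on $\sH$ and on $L^p(\Omega\times Q)$. Hence, for $p>2$,
\begin{equation*}
L^2_\inv(\Omega)\otimes H^1(Q)=\sH\cap\sB_0,\qquad L^p_\inv(\Omega)\otimes L^p(Q)=L^p(\Omega\times Q)\cap\sB_0 .
\end{equation*}
For $u\in\sH\cap\sB_0$, the gradient $\nabla u$ belongs to $\sB_0^d$ and is therefore orthogonal to $\sP$.

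\subsection{The unfolding operator}

By Fubini's theorem, the bimeasurable bijection $(\omega,x)\mapsto(\tau_{-x/\eps}\omega,x)$ of $\Omega\times Q$ preserves $P\otimes dx$. Composition with this map is the \emph{unfolding operator}
\begin{equation*}
(\unf u)(\omega,x):=u(\tau_{-\frac x\eps}\omega,x),\qquad\text{that is,}\qquad (\unf u)(x)=U_{-\frac x\eps}\,u(x).
\end{equation*}
Thus $\unf$ preserves integrals and is an isometric isomorphism of every $L^p(\Omega\times Q)$. It turns a coefficient $a(\tau_{x/\eps}\omega)$ into $a(\omega)$, and it fixes the elements of $\sB_0$.

\subsection{Limits of gradients and test functions}

Throughout, $\eps$ runs through an arbitrary sequence of positive numbers tending to $0$.

\begin{lemma}[Limits of gradients]\label{L:limits}
Let $u_\eps\in\sH$, and suppose that $\unf u_\eps\weakto v$ in $\sB$ and $\unf\nabla u_\eps\weakto G$ in $\sB^d$. Then $v\in\sH\cap\sB_0$ and $G-\nabla v\in\sP$.
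\end{lemma}

Let $\sD$ be the span of the products $\varphi(\omega)\eta(x)$ with $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$ and $\eta\in C_c^\infty(Q)$.

\begin{lemma}[Test functions]\label{L:test}
For $g\in\sD$ we have $\unf^{-1}g\in\sH$ and $\unf\nabla\unf^{-1}g=\eps^{-1}Dg+\nabla g$. The fields $Dg$, $g\in\sD$, are dense in $\sP$.
\end{lemma}
\noindent\textit{(Both lemmas are proved in Section~\ref{S:proofs2}.)}

\subsection{Proofs}\label{S:proofs2}

\begin{proof}[Proof of Lemma~\ref{L:limits}]
Let $h\in\sH$ vanish outside a compact subset of $Q$, and extend it by zero. A translation in $x$ gives
\begin{equation*}
U_y\int_{\R^d}U_{-\frac x\eps}h(x)\,dx=\int_{\R^d}U_{-\frac x\eps}h(x+\eps y)\,dx .
\end{equation*}
Differentiating at $y=0$, we find that $\int_Q\unf h\,dx\in H^1(\Omega)$ and
\begin{equation}\label{eq:average}
D\int_Q\unf h\,dx=\eps\int_Q\unf\nabla h\,dx .
\end{equation}
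We take $h=\eta u_\eps$ with $\eta\in C_c^\infty(Q)$. Then \eqref{eq:average} reads $D\varphi_\eps=\eps\psi_\eps$, where
\begin{equation*}
\varphi_\eps\weakto\varphi:=\int_Q\eta v\,dx,\qquad \psi_\eps\weakto\psi:=\int_Q(\eta G+v\nabla\eta)\,dx .
\end{equation*}
The graph of $D$ is weakly closed, so $D\varphi=0$. As $\eta$ is arbitrary, $v\in\sB_0$. Each $\psi_\eps$ lies in the range of $D$, so $\psi\in L^2_\pot(\Omega)$. In particular
\begin{equation*}
0=\pinv\psi=\int_Q(\eta\,\pinv G+v\nabla\eta)\,dx,
\end{equation*}
which says that $v\in\sH$ with $\nabla v=\pinv G$. Finally, $\int_Q\eta\,(G-\nabla v)\,dx=\psi\in L^2_\pot(\Omega)$ for all $\eta$, that is, $G-\nabla v\in\sP$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:test}]
The first claim is the product rule for the $C^1$ map $x\mapsto\eta(x)U_{x/\eps}\varphi$ with values in $L^2(\Omega)$. For the second, it suffices to show that $H^1(\Omega)\cap L^\infty(\Omega)$ is dense in $H^1(\Omega)$. Given $\rho\in C_c^\infty(\R^d)$, let $M_\rho\varphi:=\int\rho(y)U_y\varphi\,dy$. Since $DM_\rho\varphi=-\int\nabla\rho(y)\,U_y\varphi\,dy$, the operator $M_\rho$ is bounded from $L^2(\Omega)$ to $H^1(\Omega)$. It also preserves $L^\infty(\Omega)$, which is dense in $L^2(\Omega)$. So every $M_\rho\varphi$ is an $H^1(\Omega)$-limit of bounded functions. If $\varphi\in H^1(\Omega)$, then $DM_\rho\varphi=M_\rho D\varphi$, and hence $M_\rho\varphi\to\varphi$ in $H^1(\Omega)$ as $\rho$ runs through an approximate identity.
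\end{proof}

\section{Homogenization of Allen--Cahn type gradient flows}\label{S:flow}

\subsection{Setting and main result}

Fix $p>2$ and $T>0$. The coefficients $r:\Omega\to\R$, $A:\Omega\to\R^{d\times d}_{\mathrm{sym}}$ and $f:\Omega\times\R\to\R$ are measurable in $\omega$, and there are $C>0$ and $\lambda\in\R$ such that the following holds almost surely.
\begin{itemize}
\item[(B1)] $\frac1C\le r(\omega)\le C$ and $\frac1C|F|^2\le A(\omega)F\cdot F\le C|F|^2$ for all $F\in\R^d$.
\item[(B2)] $y\mapsto f(\omega,y)-\frac\lambda2y^2$ is convex, and $\frac1C|y|^p-C\le f(\omega,y)\le C(|y|^p+1)$ for all $y\in\R$.
\end{itemize}
The oscillating system lives on $\sB$. Its dissipation potential and its energy are
\begin{align*}
\cR_\eps(u)&:=\frac12\ex{\int_Q r(\tau_{\frac x\eps}\omega)\,u^2\,dx},\\
\cE_\eps(u)&:=\ex{\int_Q A(\tau_{\frac x\eps}\omega)\nabla u\cdot\nabla u+f(\tau_{\frac x\eps}\omega,u)\,dx},
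\end{align*}
with $\dom\cE_\eps:=\sH\cap L^p(\Omega\times Q)$. The homogenized system lives on $\sB_0$ and is given by
\begin{align*}
\cR_\eff(u)&:=\frac12\ex{\int_Q r(\omega)\,u^2\,dx},\\
\cE_\eff(u)&:=\inf_{\chi\in\sP}\ex{\int_Q A(\omega)(\nabla u+\chi)\cdot(\nabla u+\chi)+f(\omega,u)\,dx},
\end{align*}
with $\dom\cE_\eff:=\sH\cap\sB_0\cap L^p(\Omega\times Q)$. Both energies equal $+\infty$ outside their domains. Writing $\partial_F$ for the Fr\'echet subdifferential, we consider
\begin{align}
0&\in\cR_\eps'(\dot u_\eps(t))+\partial_F\cE_\eps(u_\eps(t))\quad\text{for a.e. }t\in(0,T), & u_\eps(0)&=u_{0,\eps},\label{eq:flow}\\
0&\in\cR_\eff'(\dot u(t))+\partial_F\cE_\eff(u(t))\quad\text{for a.e. }t\in(0,T), & u(0)&=u_0.\label{eq:flowhom}
\end{align}
For data of finite energy these problems have unique solutions $u_\eps\in H^1(0,T;\sB)$ and $u\in H^1(0,T;\sB_0)$, see Section~\ref{S:mono}.

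\begin{thm}[Homogenization, {\cite[Theorem~3.7]{HNV}}]\label{T:main}
Let Assumption~\ref{A:tau}, {\rm(B1)} and {\rm(B2)} hold. Suppose that $u_{0,\eps}\in\dom\cE_\eps$ and $u_0\in\dom\cE_\eff$ satisfy
\begin{equation*}
u_{0,\eps}\to u_0\ \text{ in }\sB,\qquad \cE_\eps(u_{0,\eps})\to\cE_\eff(u_0).
\end{equation*}
Then the solutions of \eqref{eq:flow} and \eqref{eq:flowhom} satisfy
\begin{equation*}
u_\eps\to u\ \text{ in }C([0,T];\sB),\qquad \dot u_\eps\to\dot u\ \text{ in }L^2(0,T;\sB),
\end{equation*}
and, for every $t\in[0,T]$,
\begin{equation*}
\pinv\nabla u_\eps(t)\weakto\nabla u(t)\ \text{ in }\sB^d,\qquad \cE_\eps(u_\eps(t))\to\cE_\eff(u(t)).
\end{equation*}
\end{thm}
\noindent\textit{(Proved in Section~\ref{S:proofs3}.)}

\begin{remark}
In \cite{HNV} the convergence of $u_\eps$ is stated for each fixed $t$; the proof below makes it uniform. The factor $\frac12$ in $\cR_\eff$ is missing from the definition printed there. This is a misprint: the proof in \cite{HNV} uses the factor, and it is forced by the case in which $\Omega$ is a single point.
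\end{remark}

\subsection{Unfolded formulation and asymptotic monotonicity}\label{S:mono}

We equip $\sB$ with the equivalent scalar product $(v,w)_r:=\langle\int_Q r(\omega)\,vw\,dx\rangle$. The symbol $\partial$ denotes the convex subdifferential with respect to this product. Put $L:=C|\lambda|$ and, for $(v,G)\in\sB\times\sB^d$,
\begin{equation*}
\cI(v,G):=\ex{\int_Q A(\omega)G\cdot G+f(\omega,v)+\frac L2\,r(\omega)v^2\,dx}.
\end{equation*}
Since $Lr+\lambda\ge0$, the functional $\cI$ is convex. By Fatou's lemma it is lower semicontinuous, hence weakly lower semicontinuous. By (B1) and (B2), it satisfies $\cI(v,G)\ge\frac1C\|G\|_{\sB^d}^2-C|Q|$, it is finite exactly on $L^p(\Omega\times Q)\times\sB^d$, and it is continuous on that space. We define $\cJ_\eps,\cJ_0:\sB\to\R\cup\{+\infty\}$ by
\begin{equation*}
\cJ_\eps(\unf w):=\cI(\unf w,\unf\nabla w)\quad(w\in\sH),\qquad
\cJ_0(w):=\inf_{\chi\in\sP}\cI(w,\nabla w+\chi)\quad(w\in\sH\cap\sB_0),
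\end{equation*}
and by $+\infty$ elsewhere. Because $\unf$ preserves integrals,
\begin{equation}\label{eq:unfolded}
\cR_\eps=\tfrac12\|\unf\,\cdot\,\|_r^2,\qquad \cE_\eps+L\cR_\eps=\cJ_\eps\circ\unf,\qquad \cE_\eff+L\cR_\eff=\cJ_0|_{\sB_0}.
\end{equation}

\begin{lemma}[Unfolded energies]\label{L:energies}
The functionals $\cJ_\eps$ and $\cJ_0$ are proper, convex and lower semicontinuous. Moreover:
\begin{enumerate}[(i)]
\item If $v_\eps\weakto v$ in $\sB$, then $\liminf_{\eps\to0}\cJ_\eps(v_\eps)\ge\cJ_0(v)$.
\item If $u\in\dom\cJ_0$, then $\inf_{g\in\sD}\lim_{\eps\to0}\cJ_\eps(u+\eps g)=\cJ_0(u)$.
\end{enumerate}
\end{lemma}

The key inequality requires no bound on the subgradients $\xi_\eps$.

\begin{prop}[Asymptotic monotonicity]\label{P:mono}
Let $\xi\in\partial\cJ_0(u)$ and $\xi_\eps\in\partial\cJ_\eps(v_\eps)$, where $(v_\eps)$ is bounded in $\sB$. Then
\begin{equation*}
\liminf_{\eps\to0}\Big[(\xi_\eps-\xi,v_\eps-u)_r+\eps\|\xi_\eps\|_r^2\Big]\ge0 .
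\end{equation*}
\end{prop}
\noindent\textit{(The lemma and the proposition are proved in Section~\ref{S:proofs3}.)}
\medskip

Adding a smooth functional shifts $\partial_F$ by its derivative, and for convex functionals $\partial_F$ is the convex subdifferential. By \eqref{eq:unfolded}, the inclusions \eqref{eq:flow} and \eqref{eq:flowhom} therefore state that, with $v_\eps:=\unf u_\eps$ and for a.e.\ $t$,
\begin{equation}\label{eq:incl}
\xi_\eps:=Lv_\eps-\dot v_\eps\in\partial\cJ_\eps(v_\eps),\qquad \xi:=Lu-\dot u\in\partial\cJ_0(u).
\end{equation}
For the second inclusion we have used that $\cJ_0=+\infty$ outside $\sB_0$. Both inclusions are covered by the following textbook result on a single gradient flow, see \cite[Chapter~III]{Brezis}. The identity in it is the chain rule \cite[Lemme~3.3]{Brezis}.

\begin{thm}[Well-posedness and energy identity]\label{T:Brezis}
Let $\cJ$ be proper, convex and lower semicontinuous on a Hilbert space $H$. Let $L\ge0$ and $v_0\in\dom\cJ$. There is a unique $v\in H^1(0,T;H)$ with $v(0)=v_0$ and $Lv-\dot v\in\partial\cJ(v)$ a.e. With $\cE:=\cJ-\frac L2\|\cdot\|^2$, it satisfies
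\begin{equation*}
\cE(v(t))+\int_0^t\|\dot v\|^2\,ds=\cE(v_0)\qquad\text{for all }t\in[0,T].
\end{equation*}
\end{thm}

\subsection{Proofs}\label{S:proofs3}

\begin{proof}[Proof of Lemma~\ref{L:energies}]
The functionals are bounded below and finite at $0$, and they inherit convexity from $\cI$. On a sublevel of $\cJ_\eps$ the gradients $\nabla w$ are bounded. On a sublevel of $\cJ_0$ both $\nabla w$ and nearly optimal fields $\chi$ are bounded, because $\nabla w\perp\chi$. Passing to weak limits of these quantities, we obtain lower semicontinuity from the weak lower semicontinuity of $\cI$.

(i) We may assume that $\cJ_\eps(v_\eps)$ converges to a finite limit, that $v_\eps=\unf u_\eps$ with $u_\eps\in\sH$, and that $\unf\nabla u_\eps\weakto G$. By Lemma~\ref{L:limits}, $v\in\sH\cap\sB_0$ and $G-\nabla v\in\sP$. Hence $\lim\cJ_\eps(v_\eps)\ge\cI(v,G)\ge\cJ_0(v)$.

(ii) The operator $\unf$ fixes $u$ and $\nabla u$. By Lemma~\ref{L:test} and the continuity of $\cI$,
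\begin{equation*}
\cJ_\eps(u+\eps g)=\cI(u+\eps g,\nabla u+Dg+\eps\nabla g)\to\cI(u,\nabla u+Dg).
\end{equation*}
The infimum of the right-hand side over $g$ is $\cJ_0(u)$, since the fields $Dg$ are dense in $\sP$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mono}]
Call the bracket $m_\eps$. We pass to a subsequence along which $m_\eps$ tends to its lower limit and $v_\eps\weakto v$. For $g\in\sD$ we have
\begin{equation*}
(\xi_\eps,v_\eps-u-\eps g)_r\ge\cJ_\eps(v_\eps)-\cJ_\eps(u+\eps g),\qquad (\xi_\eps,g)_r\ge-\|\xi_\eps\|_r^2-\|g\|_r^2 .
\end{equation*}
Adding $\eps$ times the second inequality to the first gives
\begin{equation*}
m_\eps\ge\cJ_\eps(v_\eps)-(\xi,v_\eps-u)_r-\cJ_\eps(u+\eps g)-\eps\|g\|_r^2 .
\end{equation*}
Let $\eps\to0$ and then optimize in $g$. Lemma~\ref{L:energies} yields
\begin{equation*}
\lim_{\eps\to0}m_\eps\ge\cJ_0(v)-(\xi,v-u)_r-\cJ_0(u),
\end{equation*}
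and the right-hand side is nonnegative because $\xi\in\partial\cJ_0(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We use the notation of \eqref{eq:incl}. Since $\unf$ is an isometry of $\sB$ that fixes $u(t)$ and $\dot u(t)$, it suffices to prove the two strong convergences for $v_\eps$ in place of $u_\eps$.
\medskip

\textit{Step 1. Bounds.}
By Theorem~\ref{T:Brezis} and \eqref{eq:unfolded}, for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\cE_\eps(u_\eps(t))+\int_0^t\|\dot v_\eps\|_r^2\,ds=\cE_\eps(u_{0,\eps}),\qquad
\cE_\eff(u(t))+\int_0^t\|\dot u\|_r^2\,ds=\cE_\eff(u_0).
\end{equation}
The initial energies are bounded and $\cE_\eps(w)\ge\frac1C\|\nabla w\|_{\sB^d}^2-C|Q|$. Hence $v_\eps$ is bounded in $H^1(0,T;\sB)$ and in $C([0,T];\sB)$, $\xi_\eps$ is bounded in $L^2(0,T;\sB)$, and $\nabla u_\eps(t)$ is bounded in $\sB^d$.
\medskip

\textit{Step 2. Convergence of the solutions.}
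Set
\begin{equation*}
m_\eps(t):=(\xi_\eps(t)-\xi(t),v_\eps(t)-u(t))_r+\eps\|\xi_\eps(t)\|_r^2,\qquad m_\eps^-:=\max\{-m_\eps,0\}.
\end{equation*}
By Proposition~\ref{P:mono}, $m_\eps^-(t)\to0$ for a.e.\ $t$. By Step~1, $m_\eps^-\le\|\xi_\eps-\xi\|_r\|v_\eps-u\|_r$ is bounded in $L^2(0,T)$, hence uniformly integrable. Thus $m_\eps^-\to0$ in $L^1(0,T)$. From \eqref{eq:incl} we get
\begin{equation*}
\frac12\frac d{dt}\|v_\eps-u\|_r^2=L\|v_\eps-u\|_r^2-m_\eps+\eps\|\xi_\eps\|_r^2,
\end{equation*}
and Gronwall's lemma gives
\begin{equation*}
\max_{[0,T]}\|v_\eps-u\|_r^2\le e^{2LT}\Big(\|\unf(u_{0,\eps}-u_0)\|_r^2+2\int_0^T\big(m_\eps^-+\eps\|\xi_\eps\|_r^2\big)\,dt\Big)\to0 .
\end{equation*}
In particular, $\pinv u_\eps(t)\to u(t)$ in $\sB$ for every $t$. The gradients $\nabla\pinv u_\eps(t)=\pinv\nabla u_\eps(t)$ are bounded, so they converge weakly to $\nabla u(t)$.
\medskip

\textit{Step 3. Convergence of the energies and velocities.}
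By Steps~1 and~2, $\dot v_\eps\weakto\dot u$ in $L^2(0,T;\sB)$. Subtracting the identities \eqref{eq:energy}, we obtain for every $t\in[0,T]$
\begin{multline*}
\big[\cE_\eps(u_\eps(t))-\cE_\eff(u(t))\big]+\int_0^t\|\dot v_\eps-\dot u\|_r^2\,ds\\
=\cE_\eps(u_{0,\eps})-\cE_\eff(u_0)-2\int_0^t(\dot v_\eps-\dot u,\dot u)_r\,ds\to0 .
\end{multline*}
We have $\cE_\eps(u_\eps(t))=\cJ_\eps(v_\eps(t))-\frac L2\|v_\eps(t)\|_r^2$ and $v_\eps(t)\to u(t)$. By Lemma~\ref{L:energies}\,(i), the square bracket therefore has a nonnegative lower limit. Hence both terms on the left tend to $0$. This gives the convergence of the energies and, with $t=T$, that of the velocities.
\end{proof}

\end{document}
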